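\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Hq}{\mathcal{H}_{\mathbf{x};q}}
\newcommand{\Hs}{\mathcal{H}_{\mathfrak{S}_n}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}

\title[Singular values and dimension bounds]{Singular values and dimension bounds for $q$-harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Hivert--Thi\'ery conjecture on $q$-harmonic polynomials in the sharp form proposed by D'Adderio and Moci. We also show that the largest dimension of the space of $q$-harmonics in $n$ variables, over all complex $q$, is $n!\,(1+\frac12+\dots+\frac1n+o(1))$. This replaces the bound $(n+1)!$ of Bergeron, Garsia and Wallach.
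\end{abstract}
\maketitle

{\parskip=0pt\footnotesize\tableofcontents}
\parskip=8pt

\section{Introduction}

The ring $\C[\mathbf{x}]$ of polynomials in $\mathbf{x}=x_1,\dots,x_n$ is a free module over its subring of symmetric polynomials. A classical choice of generators is the space $\Hs$ of \emph{harmonic polynomials}, which are the solutions of
$$(\partial_1^k+\dots+\partial_n^k)f=0,\qquad k\ge1.$$
This space carries the regular representation of $\Sym_n$, and its Hilbert series is
$$[n]!_t=(1+t)(1+t+t^2)\cdots(1+t+\dots+t^{n-1}).$$
We study a deformation of this system. For $q\in\C$, let $\Hq$ be the space of polynomials annihilated by all the operators
\begin{equation}\label{Dk}
D_{k;q}:=\sum_{i=1}^n \big(q\,x_i\partial_i^{k+1}+\partial_i^k\big),\qquad k\ge1.
\end{equation}
It is a graded $\Sym_n$-module, whose elements are called \emph{$q$-harmonics}. We ask for which $q$ it differs from $\Hs$, and how large it can then become.

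Theorem~\ref{thm_singular} answers the first question completely. For $n\ge2$, the graded $\Sym_n$-modules $\Hq$ and $\Hs$ are isomorphic if and only if $q$ is \emph{not} of the form
\begin{equation}\label{singular}
q=-a/b,\qquad a,b\in\Z,\qquad 1\le a\le n\le b,
\end{equation}
where the fraction need not be reduced. For the second question, set
$$\eta_n:=1+\frac12+\dots+\frac1n.$$
Bergeron, Garsia and Wallach \cite{BGW} bounded $\dim\Hq$ by $(n+1)!$. We show in Theorem~\ref{thm_main} that
\begin{equation}\label{main}
n!\,\eta_n\ \le\ \max_{q\in\C}\ \dim\Hq\ \le\ n!\,\big(\eta_n+o(1)\big)\qquad(n\to\infty).
\end{equation}
The exact inequality $\dim\Hq\le n!\,\eta_n$ is proved for every $n$ and every $q$ other than $-1,-\frac12,\dots,-\frac1{n+1}$. At these $n+1$ values we have not been able to remove the error term.

\section{$q$-Steenrod operators and singular values}

Wood \cite{Wood} conjectured, in a dual language, that $\Hq$ is the graded regular representation for $q=1$. Hivert and Thi\'ery \cite{HT} introduced the parameter $q$. They extended the conjecture to all $q$ other than the fractions $-a/b$ with $1\le a\le n$ and $a\le b$. We call \emph{singular} the smaller set of values (\ref{singular}). D'Adderio and Moci \cite{DM} found additional harmonics at the singular values, and suggested that there are no other exceptions (see also \cite[Section 4]{BBT}).

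\begin{conj}[Hivert--Thi\'ery, D'Adderio--Moci]\label{conj_HT}
If $q$ is not singular, then $\Hq$ is isomorphic to $\Hs$ as a graded $\Sym_n$-module.
\end{conj}

Using twisted logarithmic de Rham complexes, Dotsenko \cite{Dot} has recently proved Wood's conjecture, together with a slightly weakened form of the conjecture of Hivert and Thi\'ery. Our argument does not use his results. It recovers those cases on the way, and we claim no novelty for them.

We work with tensor products of modules over vector fields on the line, whose homology was first studied by Feigin and Fuchs \cite{FF}. Restriction of these modules to the hyperplanes $x_i=0$ and $x_i=x_j$, combined with the Artin--Rees lemma, is used by Feigin, Kanel-Belov and Khoroshkin \cite{FKK} to prove Noetherianity. Here these tools serve to count dimensions. Our lower bounds come from Chen's iterated integrals \cite{Chen}. For their role as operators commuting with changes of variable, see \cite{CDF}.

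\section{Hit-polynomials and vector fields}

Assume that $q\ne0$, and set $\mu:=1/q$. For the bilinear form $\langle f,g\rangle=f(\partial)g|_{\mathbf{x}=0}$, the adjoint of $D_{k;q}$ is $\sum_i (q\,x_i^{k+1}\partial_i+x_i^k)$. Multiplying all polynomials by $(x_1\cdots x_n)^\mu$ turns this adjoint into $qL_k$, where
$$L_k:=\sum_i x_i^{k+1}\partial_i,\qquad [L_h,L_k]=(k-h)L_{h+k}.$$
Let $\Lie$ be the Lie algebra with basis $L_1,L_2,\dots$. For an $\Lie$-module $M$, the elements of $\Lie M$ are said to be \emph{hit}, and we set $C(M):=M/\Lie M$. A linear functional on $M$ is \emph{invariant} if it vanishes on $\Lie M$. We write $H_1(M)$ for the first homology of $\Lie$ with coefficients in $M$.

We need two families of modules in one variable:
$$A_s:=x^s\,\C[x],\qquad F_s:=A_s/(A_s\cap\C).$$
They differ only when $s$ is an integer $\le0$. Since $F_0=F_1$, we always write $F_1$ for this module. By the above,
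$$\Hq\ \text{ is the graded dual of }\ C(A_\mu^{\otimes n}).$$
A \emph{product} is a tensor product $M$ of $k\ge0$ modules $A_s$ or $F_s$, written in the variables $x_1,\dots,x_k$. The subscripts $s$ are the \emph{exponents of $M$}. Replacing each $s$ by $s+1$ gives a submodule $M^+$. The \emph{weight} of $x_1^{r_1}\cdots x_k^{r_k}$ is its eigenvalue $r_1+\dots+r_k$ under $L_0$. Thus degree $d$ in $\Hq$ corresponds to weight $n\mu+d$.

Let $T$ be a new variable of weight $1$. We identify $L_j\otimes f$ with $fT^j$, and define $\delta:M[T]\to M$ by
\begin{equation}\label{delta}
\delta U:=\sum_{j\ge0}L_jU_j=\sum_i(x_i\partial_iU)\big|_{T=x_i},\qquad U=\sum_jU_jT^j.
\end{equation}
For a factor $F_s$, the last expression is computed on representatives in $A_s$. The algebra $\Lie$ acts on $M[T]$ by
$$L_h\cdot(fT^j):=(L_hf)\,T^j+(j-h)\,fT^{j+h}.$$
All our upper bounds come from the following functions of $x$, which have a critical point at $x=T$:
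$$u_r(x):=x^r-\frac r{r-1}\,Tx^{r-1}\quad(r\ne1),\qquad u_1(x):=x+T^2x^{-1}.$$
Suppose that no exponent of $M$ is $0$. Let $K(M)\subseteq M[T]$ be the $\C[T]$-span of the elements $u_{r_1}(x_1)\cdots u_{r_k}(x_k)$, where $x_1^{r_1}\cdots x_k^{r_k}$ runs over the monomials of $M^+$.

\begin{prop}\label{prop_K}
Let $M$ be a product with no exponent equal to $0$, and let $K=K(M)$.
\begin{enumerate}
\item[(a)] We have $\delta K=0$. Each $T^jK$ is stable under $\Lie$, and taking the coefficient of $T^j$ gives an isomorphism of $\Lie$-modules $T^jK/T^{j+1}K\simeq M^+$.
\item[(b)] Every element of $M^+$ of nonzero weight is hit in $M$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof.]
Each $\partial_xu_r$ vanishes at $T=x$, so (\ref{delta}) gives $\delta K=0$.

For a single factor $A_s$, the module $K$ is the whole kernel of $\delta$. Indeed, suppose $\delta U=0$. The coefficient of $x^s$ in $\delta U$ is $s$ times that in $U_0$, so $U_0\in A_{s+1}$. We may therefore subtract a combination of the $u_r$, divide by $T$, and conclude by induction on the weight, since $\delta(TU)=x\,\delta U$.

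The derivation $\Lambda_h=L_h+T^{h+1}\partial_T$ preserves this kernel, because in one variable $\delta\Lambda_hU=(L_h+hx^h)\,\delta U$. By the Leibniz rule and passage to quotients, it preserves $T^jK(M)$ for every $M$. Now $L_h$ acts on $M[T]$ as $\Lambda_h-hT^h$. Since the constant terms of the generators of $K$ form a basis of $M^+$, part (a) follows.

If $f\in M^+$ has weight $w$, choose $U\in K$ with $U_0=f$. Then $0=\delta U=wf+\sum_{j\ge1}L_jU_j$, which gives (b).
\end{proof}

\section{A recursion on the number of variables}\label{sec_rec}

We pass from $M$ to $M^+$ by raising one exponent at a time, always a smallest one. This imitates the descent monomials of Garsia and Stanton \cite{GS}. We use three \emph{scales}, each a decreasing sequence of modules $(E_j)_{j\in\Z}$ with exponents $s_j$:
\begin{enumerate}
\item[(I)] $E_j=A_{s_j}$ with $s_j=\mu+j$, where $\mu\notin\Z$;
\item[(II)] $E_j=F_{s_j}$ with $s_j=j$ for $j<0$, and $s_j=j+1$ for $j\ge0$;
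\item[(III)] $E_j=A_{s_j}$ with $s_j=j$.
\end{enumerate}
On a given scale, and for $\omega\in\Z$, set
$$M(k,\omega):=E_{\lfloor\omega/k\rfloor}\otimes E_{\lfloor(\omega+1)/k\rfloor}\otimes\dots\otimes E_{\lfloor(\omega+k-1)/k\rfloor},\qquad M(0,0):=\C.$$
The indices of the factors differ by at most one and add up to $\omega$. We disregard the order of the factors. Then $M(k,\omega)^+=M(k,\omega+k)$, and there is an exact sequence
\begin{equation}\label{ses}
0\to M(k,\omega+1)\to M(k,\omega)\to M(k-1,\omega-\lfloor\omega/k\rfloor)\to0.
\end{equation}
The surjection takes the coefficient of the lowest power of $x_1$, and lowers weights by $s_{\lfloor\omega/k\rfloor}$.

Let $c(k,\omega)$ be the dimension of $C(M(k,\omega))$, and let $c_w(k,\omega)$ be that of its part of weight $w$. For $0\le i<k$, put
$$j(i):=\lfloor(\omega+i)/k\rfloor,\qquad\omega(i):=\omega+i-j(i).$$
If no exponent of $M(k,\omega)$ is $0$, then Proposition~\ref{prop_K}(b) and $k$ applications of (\ref{ses}) give
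\begin{equation}\label{rec}
c_w(k,\omega)\le\chi(w=0)\,c_0(k,\omega+k)+\sum_{i=0}^{k-1}c_{w-s_{j(i)}}\big(k-1,\omega(i)\big).
\end{equation}
Here $\chi$ is $1$ on a true statement and $0$ on a false one.

To iterate (\ref{rec}), call a \emph{path} any sequence of integers $\bi=(i_1,\dots,i_k)$ with $0\le i_l<l$. Write $|\bi|=\sum_l i_l$, so that $\sum_{\bi}t^{|\bi|}=[k]!_t$. Starting from $\omega_k=\omega$, define
$$j_l:=\lfloor(\omega_l+i_l)/l\rfloor,\qquad\omega_{l-1}:=\omega_l+i_l-j_l,\qquad W(\omega,\bi):=\sum_{l=1}^k s_{j_l}.$$
These definitions give
\begin{equation}\label{walk}
\sum_{l=1}^kj_l=\omega+|\bi|,\qquad\qquad\frac{i_l}{l}\le\frac{\omega_{l-1}}{l-1}-\frac{\omega_l}{l}\le\frac{i_l+1}{l}\quad(l\ge2).
\end{equation}
Let $\mathbb{P}$ and $\mathbb{E}$ refer to a uniformly chosen path. On scales I and II no exponent is ever $0$, so (\ref{rec}) yields
\begin{equation}\label{unfold}
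\frac{c(k,\omega)}{k!}\le1+\sum_{m=1}^k\mathbb{E}\,\frac{c_0(m,\omega_m+m)}{m!}.
\end{equation}

\begin{prop}\label{prop_paths}
The following hold on scale II, and on scale I with $\mu$ real.
\begin{enumerate}
\item[(a)] If $w>0$, or if all exponents of $M(k,\omega)$ are positive, then $c_w(k,\omega)$ is at most the number of paths with $W(\omega,\bi)=w$.
\item[(b)] We have $c_0(1,\omega)=0$, and $c_0(k,\omega)\le(k-1)!$ for $k\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof.]
Under the hypothesis of (a), the first term on the right of (\ref{rec}) vanishes. The other terms inherit the hypothesis. Indeed, if $s_{j(i)}<0$ then $w-s_{j(i)}>w>0$, and if $s_{j(i)}>0$ then all remaining exponents are positive. Induction on $k$ proves (a).

For $k=1$ there is no monomial of weight $0$. For $k\ge2$, filter $M(k,\omega)$ by the submodules $M(k,\omega')$ with $\omega'\ge\omega$. This filtration is finite in weight $0$. By (\ref{ses}), each layer contributes the part of weight $-s$ of a product with $k-1$ factors, where $s=s_{\lfloor\omega'/k\rfloor}$. Part (a) applies to it for either sign of $s$. Hence $c_0(k,\omega)$ is at most the number of pairs $(\omega',\bi)$ with $i_k=0$ and $W(\omega',\bi)=0$.

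Fix $\bi$. Each $j_l$ is a weakly increasing function of $\omega'$, and their sum is strictly increasing by (\ref{walk}). So $W(\omega',\bi)$ is strictly increasing in $\omega'$, and each of the $(k-1)!$ paths with $i_k=0$ is counted at most once.
\end{proof}

For a positive integer $a$, let $R_a$ be the set of multiples $m$ of $a$ with $2\le m\le n$.

\begin{coro}\label{cor_upper}
If $q=-a/b$ in lowest terms with $a\ge2$, then
\begin{equation}\label{bound_a}
\dim\Hq\le n!\,\Big(1+\sum_{m\in R_a}\frac1m\Big).
\end{equation}
If $1/q$ is not a negative integer, then $\dim\Hq\le n!\,\eta_n$. For every $q$, we have $\dim\Hq\le e\,n!\,\eta_n$.
\end{coro}

\begin{proof}[\bf Proof.]
On scale I, a product with $m$ factors contains no monomial of weight $0$ unless $m\mu\in\Z$. Positive integers $\mu$ are covered by scale II. So the first two claims follow from (\ref{unfold}) and Proposition~\ref{prop_paths}(b).

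Now let $M$ be a module $M(k,\omega)$ of scale III. For a set $S$ of its factors, let $F_S$ be the tensor product of the corresponding quotients $F_s$. This is a module $M(|S|,\omega')$ of scale II. The sequences $0\to A_s\cap\C\to A_s\to F_s\to0$ give
\begin{equation}\label{AF}
\dim C(M)\le\sum_S\dim C(F_S)\le\sum_{l=0}^k\binom kl\,l!\,\eta_k\le e\,k!\,\eta_k.
\end{equation}
This proves the last claim.
\end{proof}

\section{Some explicit harmonics}\label{sec_explicit}

Using the formal antiderivative $\int x^{r-1}dx=x^r/r$, define
$$\mathcal{I}(f_1):=f_1,\qquad\mathcal{I}(f_1,\dots,f_k):=\int\mathcal{I}(f_1,\dots,f_{k-1})\,df_k.$$
As long as no denominator vanishes, we have
$$\mathcal{I}(x^{r_1},\dots,x^{r_k})=\kappa(r_1,\dots,r_k)\,x^{r_1+\dots+r_k},\qquad\kappa:=\prod_{l=1}^k\frac{r_l}{r_1+\dots+r_l}.$$
The identity $(L_hg)\,df+g\,d(L_hf)=d(g\,L_hf)$ shows that $\mathcal{I}$ commutes with $\Lie$. It also shows that the residue $\Res(g\,df)$ is an invariant functional of $g\otimes f$.

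The $k!$ rational functions $\kappa(r_{\sigma(1)},\dots,r_{\sigma(k)})$ are linearly independent. To see this, put $r_{\sigma(l)}=z^l$ and let $z\to\infty$. The function indexed by $\sigma$ tends to $1$, and the others tend to $0$.

We write $\ll$ for coefficientwise inequality of series.

\begin{prop}\label{prop_lower}
For every $q$, the space $\Hq$ contains a graded submodule isomorphic to $\Hs$. For $q>0$, this submodule is the whole space.
\end{prop}

\begin{proof}[\bf Proof.]
Let $q>0$. The maps $f_1\otimes\dots\otimes f_n\mapsto\mathcal{I}(f_{\sigma(1)},\dots,f_{\sigma(n)})$ span an $n!$-dimensional space $V$ of weight-preserving homomorphisms $A_\mu^{\otimes n}\to A_{n\mu}$. Let $V_d$ consist of those that vanish in degrees less than $d$. They also vanish on the hit elements of degree $d$, so $V_d/V_{d+1}$ embeds in the degree $d$ part of $\Hq$. Hence $\dim\Hq\ge n!$. Proposition~\ref{prop_paths}(a) gives $\Hilb\Hq\ll[n]!_t$, so the two series are equal.

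Now fix a degree $d$. The multiplicity of a given irreducible representation in the degree $d$ part of $\Hq$ is the nullity of a matrix that depends polynomially on $q$. It therefore takes its minimum at all but finitely many $q$. By the case $q>0$, these minima account for a total dimension equal to the coefficient of $t^d$ in $[n]!_t$. This is also the dimension at $q=0$, so all the minima are attained at $q=0$.
\end{proof}

The next result is due to D'Adderio and Moci \cite{DM}. Residues give a short proof.

\begin{prop}\label{prop_DM}
If $n\ge2$ and $q$ is singular, then $\dim\Hq>n!$.
\end{prop}

\begin{proof}[\bf Proof.]
In (\ref{singular}) we may assume $a\ge2$, by doubling $a$ and $b$ if $a=1$. The functional
$$f_1\otimes\dots\otimes f_n\mapsto\Res(f_2\cdots f_a\,df_1)\prod_{i>a}(\text{coefficient of }x^\mu\text{ in }f_i)$$
is invariant, and takes the value $b$ on $(x_1^b-x_2^b)(x_1\cdots x_n)^\mu$. So the irreducible representation indexed by $(n-1,1)$ occurs in $\Hq$ in degree $b\ge n$. In $\Hs$ it occurs only in degrees $1,\dots,n-1$. We conclude by Proposition~\ref{prop_lower}.
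\end{proof}

\begin{prop}\label{prop_deep}
Fix $n$ and $a\ge1$. If $q=-a/b$ in lowest terms and $b$ is large enough, then
\begin{equation}\label{hilb_deep}
[n]!_t+\sum_{m\in R_a}\binom nm(m-1)!\;t^{mb/a}\,[n-m]!_t\ \ll\ \Hilb\Hq.
\end{equation}
\end{prop}

\begin{proof}[\bf Proof.]
Let $m\in R_a$. We first construct $(m-1)!$ independent invariant functionals, supported in weight $0$, on
$$\mathcal{O}_m^\mu:=(x_1\cdots x_m)^\mu\,\C[x_1^{\pm1},\dots,x_m^{\pm1}].$$
Work over $\C(\epsilon)$, and add $(\epsilon,\dots,\epsilon,-(m-1)\epsilon)$ to the exponent vector of every monomial. For $\sigma\in\Sym_{m-1}$, the invariant functional
$$\phi_\sigma:=\Res\big(\mathcal{I}(f_{\sigma(1)},\dots,f_{\sigma(m-1)})\,df_m\big)$$
takes the value $r_m\,\kappa(r_{\sigma(1)},\dots,r_{\sigma(m-1)})$ on a monomial of weight $0$. So the $\phi_\sigma$ are independent. Let $V$ be the set of their combinations all of whose values on monomials are regular at $\epsilon=0$. This is a module over the local ring $\C[\epsilon]_{(\epsilon)}$. It contains each $\epsilon^m\phi_\sigma$, and evaluation on finitely many monomials embeds it in a free module of finite rank. Hence it is free of rank $(m-1)!$. An element of $V$ that vanishes at $\epsilon=0$ lies in $\epsilon V$. So a basis of $V$ specializes at $\epsilon=0$ to the required functionals.

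For each set $J$ of $m$ variables, form the tensor products $\phi\otimes\psi$. Here $\phi$ is one of the functionals just built, in the variables of $J$. The functional $\psi$ runs over a homogeneous basis of the submodule given by Proposition~\ref{prop_lower}, in the other variables. We also allow $J=\emptyset$ with $\phi=1$. These are invariant functionals on $A_\mu^{\otimes n}$, and the left side of (\ref{hilb_deep}) records their degrees.

It remains to prove their independence. Call a variable \emph{high} in a monomial if it occurs with a power greater than $\mu+\binom n2$. Then $\phi\otimes\psi$ vanishes unless all high variables lie in $J$. For given $n$ and $a$ there are only finitely many modules $\mathcal{O}_m^\mu$, and $\mu\to-\infty$ as $b\to\infty$. So for large $b$ the $\phi$ remain independent on the monomials in which all variables of $J$ are high. Given a nontrivial linear relation, choose a maximal $J$ that occurs in it, and evaluate on the monomials whose set of high variables is $J$. This gives a contradiction.
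\end{proof}

\section{The non-singular values}

In this section $\mu\notin\Z$. We write $M_n:=A_\mu^{\otimes n}$, which is $M(n,0)$ on scale I. Subscripts on $C(M_n)$ and $H_1(M_n)$ denote degrees.

\begin{prop}\label{prop_high}
The dimension of $C(M_n)_d$ equals the coefficient of $t^d$ in $[n]!_t$ in each of the following cases.
\begin{enumerate}
\item[(a)] There is no $m$ with $1\le m\le n$ such that $-m\mu$ is an integer $\ge m$.
\item[(b)] We have $-2<\mu<-1$, and $d\ne-m\mu$ for $1\le m\le n$.
\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof.]
By Proposition~\ref{prop_lower}, only the upper bound is needed. Iterate (\ref{rec}) from $\omega_n=0$. A complete path contributes $1$ in weight $n\mu+|\bi|$, and these contributions add up to $[n]!_t$.

An additional term at stage $m$ requires a monomial of weight $0$ in $M(m,\omega_m+m)$. This means that $-m\mu-m-\omega_m\in\N$. As $\omega_m\ge0$, it cannot happen in case (a). In case (b) it forces $\omega_m<m$. For $l>m$ we have $0\le j_l\le\omega_m/m$, so $j_l=0$. The additional term therefore has weight $(n-m)\mu$, that is, degree $-m\mu$.
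\end{proof}

For non-singular $q$, this will leave only degrees less than $n$. We handle them by symmetry.

Let $M$ be a nonnegatively graded $\Lie$-module with finite-dimensional components. A graded lift of $C(M)$ gives a surjection $\mathcal{U}(\Lie)\otimes C(M)\to M$. If $Z$ is its kernel, then $H_1(M)\simeq Z/\Lie Z$. Hence $H_1(M)$ vanishes in degrees $\le d$ if and only if $Z$ does, which is to say that
\begin{equation}\label{free}
\Hilb C(M)\equiv\Hilb M\cdot\prod_{i\ge1}(1-t^i)\pmod{t^{d+1}}.
\end{equation}
For $M=M_n$ and $d\le n$, the right side is congruent to $[n]!_t$.

\begin{prop}\label{prop_low}
If $-2<\mu<-1$, then $H_1(M_n)_d=0$ for all $d<n$.
\end{prop}

\begin{proof}[\bf Proof.]
Call $d$ \emph{resonant} if $d=-m\mu$ for some integer $m\ge1$. We prove the statement by induction on $d$, for all $n$ at once. Along with it we prove that $H_1(M_d)_d=0$ if $d$ is not resonant. Both are clear for $d=0$.

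Taking the coefficient of $x_n^\mu$ gives a surjection $M_n\to M_{n-1}$. Its kernel is filtered by copies of $M_{n-1}$, shifted up by $1,2,\dots$ degrees. Therefore
\begin{equation}\label{inj}
H_1(M_n)_d\to H_1(M_{n-1})_d
\end{equation}
is injective whenever $H_1(M_{n-1})$ vanishes in degrees less than $d$. By induction this is so for all $n>d$.

Suppose that $d$ is not resonant. Then $\Hilb C(M_d)$ agrees with $[d]!_t$ below degree $d$ by induction, and in degree $d$ by Proposition~\ref{prop_high}(b). By (\ref{free}) we get $H_1(M_d)_d=0$, and (\ref{inj}) settles all $n>d$.

Suppose that $d$ is resonant. Since $|\mu|>1$, the number $d-1$ is not resonant. So $H_1(M_{d-1})$ vanishes in degrees less than $d$, and (\ref{inj}) is injective for $n=d$ too. The composite
$$H_1(M_{d+1})_d\to H_1(M_{d-1})_d$$
is thus injective. It takes the coefficient of $x_d^\mu x_{d+1}^\mu$, so it is unchanged by the transposition $(d,d+1)$. This transposition must then act trivially on $H_1(M_{d+1})_d$. So do its conjugates, which generate $\Sym_{d+1}$. It follows that $H_1(M_{d+1})_d=H_1(N)_d$, where $N$ is the symmetric part of $M_{d+1}$.

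Identify $N$ with the symmetric polynomials in $d+1$ variables. Then $L_k$ acts as multiplication by $\mu p_k$, plus the derivation that sends each power sum $p_j$ to $jp_{j+k}$. For a partition $\lambda$ with $\ell$ parts, $L_{\lambda_1}\cdots L_{\lambda_\ell}1$ is therefore $\mu^\ell p_\lambda$ plus terms with fewer parts. In degrees $\le d$ the $p_\lambda$ form a basis, so $\mathcal{U}(\Lie)\to N$ is bijective in these degrees. Hence $H_1(N)_d=0$, and again (\ref{inj}) settles all $n>d$.
\end{proof}

We can now prove Conjecture~\ref{conj_HT}.

\begin{theo}\label{thm_singular}
Let $n\ge2$ and $q\in\C$. If $q$ is not singular, then $\Hq$ is isomorphic to $\Hs$ as a graded $\Sym_n$-module. If $q$ is singular, then $\dim\Hq>n!$.
\end{theo}

\begin{proof}[\bf Proof.]
The second claim is Proposition~\ref{prop_DM}. For the first, we may assume that $q\ne0$. By Proposition~\ref{prop_lower}, it suffices to compare Hilbert series, and we may exclude $\mu>0$. If $\mu$ is a negative integer, then $q=-n/(n|\mu|)$ is singular. So $\mu\notin\Z$.

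If Proposition~\ref{prop_high}(a) applies, we are done. Otherwise $\mu<-1$, and there is a largest $m$ with $1\le m\le n$ and $m\mu\in\Z$. We have $m>n/2$, and $-m\mu<n$ because $q$ is not singular. Hence $\mu>-2$. Proposition~\ref{prop_high}(b) now covers the degrees $d\ge n$. Proposition~\ref{prop_low} and (\ref{free}) cover the degrees $d<n$.
\end{proof}

\section{Dimension estimates in weight zero}

By (\ref{bound_a}) and (\ref{hilb_deep}), the largest spaces occur at $q=-1/b$, where (\ref{AF}) loses a factor $e$. To remove it, we need a version of Proposition~\ref{prop_paths}(b) on scale III. We begin with the limit $\omega\to-\infty$.

\begin{prop}\label{prop_laurent}
For $\mathcal{O}=\C[x_1^{\pm1},\dots,x_k^{\pm1}]$, we have $\dim C(\mathcal{O})\le(k-1)!$.
\end{prop}

\begin{proof}[\bf Proof.]
For $\lambda\in\N^p$, consider the module of densities
$$\mathcal{T}_\lambda:=\C[y_1^{\pm1},\dots,y_p^{\pm1}]\,\prod_i(dy_i/y_i)^{\lambda_i},$$
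on which $L_j$ acts as $\sum_iy_i^j(y_i\partial_i+j\lambda_i)$. Formula (\ref{delta}) becomes
$$\delta U=\sum_i(y_i\partial_iU+\lambda_iT\partial_TU)\big|_{T=y_i}.$$
Let $\Delta=\prod_{i<j}(y_i-y_j)$. For $\nu\ge0$, the submodules $\Delta^\nu\mathcal{T}_\lambda$ have two properties.
\begin{enumerate}
\item[(i)] If some $\lambda_i\ne1$, then $\Delta^{\nu+2}\mathcal{T}_\lambda$ is hit in $\Delta^\nu\mathcal{T}_\lambda$.
\item[(ii)] If $\lambda=(1,\dots,1)$, then $\dim C(\Delta^\nu\mathcal{T}_\lambda)\le(p-1)!$.
\end{enumerate}
For (i), take $g\in\Delta^\nu\mathcal{T}_\lambda$ and note that
$$\delta\Big(g\,T(y_i-T)\prod_{j\ne i}(y_j-T)^2\Big)=(1-\lambda_i)\,g\,y_i^2\prod_{j\ne i}(y_j-y_i)^2.$$
For (ii), write $\Delta^\nu\mathcal{T}_\lambda$ as the union of the submodules
$$B(p,\omega):=\Delta^\nu\,\C[y_1,\dots,y_p]\,\prod_{i=1}^py_i^{\lfloor(\omega+i-1)/p\rfloor}\,\frac{dy_i}{y_i}.$$
We have $\delta\big(g\prod_i(y_i-T)\big)=0$. So the elements of $B(p,\omega+p)$ of nonzero weight are hit in $B(p,\omega)$. Also, $B(p,\omega)/B(p,\omega+1)$ is a module of the form $B(p-1,\cdot)$. Let us measure degree from the lowest weight. The induction of Proposition~\ref{prop_paths}(a) then applies, with an exponent $0$ treated like a negative one. It shows that a component of $C(B(p,\omega))$ of positive weight and degree $d$ has dimension at most the coefficient of $t^d$ in $[p]!_t$.

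Now filter $B(p,\omega)$ by the $B(p,\omega')$ with $\omega'\ge\omega$. In weight $0$, the layer indexed by $\omega'$ contributes a component of $C(B(p-1,\cdot))$ of degree $d=-\omega'-\nu\binom p2$. If $d>0$, then $\omega'<0$ and this component has positive weight. If $d=0$, it has dimension at most $1$. The degrees $d$ are distinct, so the total is at most $(p-1)!$. Letting $\omega\to-\infty$ proves (ii).

We return to $\mathcal{O}$. List the set partitions $\pi_1,\dots,\pi_z$ of $\{1,\dots,k\}$ so that the number of blocks weakly decreases. Let $I_h$ be the ideal of the locus where the variables in each block of $\pi_h$ coincide. Put $J_h=I_h\cap\dots\cap I_z$, so that $J_1=0$ and $J_{z+1}=\mathcal{O}$. These ideals are $\Lie$-stable. Let $V_h$ be the space of invariant functionals that vanish on some power of $J_h$. Then $V_1$ is the dual of $C(\mathcal{O})$, and $V_{z+1}=0$.

Fix $h$. Write $I=I_h$ and $J=J_{h+1}$, and let $y_1,\dots,y_p$ consist of one variable from each block of $\pi_h$. Let $V^r$ be the space of invariant functionals that vanish on $I^rJ^\nu$ for some $\nu$. These spaces increase from $V^0=V_{h+1}$, and their union is $V_h$. By the Artin--Rees lemma, there is a $\nu_0$ such that $J^\nu I^r\cap I^{r+1}\subseteq J^{\nu-\nu_0}I^{r+1}$ for $\nu\ge\nu_0$. So an element of $V^{r+1}$ defines an invariant functional on $J^\nu(I^r/I^{r+1})$ for large $\nu$. This functional is eventually zero exactly when the element lies in $V^r$. The image of $J$ in $\mathcal{O}/I$ has radical $(\Delta)$, so we may use powers of $\Delta$ in place of powers of $J$.

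If $x$ lies in the block of $y_i$, then modulo $I^2$ the element $(x-y_i)/y_i$ transforms like $dy_i/y_i$. Hence $\bigoplus_rI^r/I^{r+1}$ is a direct sum of modules $\mathcal{T}_\lambda$, in which $\lambda=(1,\dots,1)$ occurs $\prod_{X\in\pi_h}(|X|-1)$ times. By (i) and (ii),
$$\dim V_h/V_{h+1}\le(p-1)!\prod_{X\in\pi_h}(|X|-1).$$
The sum of the right side over all set partitions has exponential generating series
$$-\log\Big(1-\sum_{m\ge1}(m-1)\frac{t^m}{m!}\Big)=-\log\big((1-t)e^t\big)=\sum_{k\ge2}(k-1)!\,\frac{t^k}{k!}.$$
This proves the bound.
\end{proof}

To compare $C(M(k,\omega))$ with this limit, we must control first homology. In the notation (\ref{delta}), the cycles are the $V\in TM[T]$ with $\delta V=0$. The boundaries are spanned by
\begin{equation}\label{boundary}
L_h\cdot V-T^h\,\delta V,\qquad h\ge1,\quad V\in TM[T].
\end{equation}
If no exponent of $M$ is $0$, let $\Hbar(M)$ be the quotient of $H_1(M)$ by the classes of the cycles in $TK(M)$. Note that $\Hbar(\C)=0$. From now on, subscripts on homology denote weights. Let $P_k(D)$ be the number of paths $(i_1,\dots,i_k)$ with $|\bi|\ge D$.

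\begin{prop}\label{prop_H}
On scale II, suppose that $w\ge2$, or that all exponents of $M=M(k,\omega)$ are positive. Then
$$\dim\Hbar(M)_w\le2k\,P_k(w-\omega-2k-1).$$
\end{prop}

\begin{proof}[\bf Proof.]
We use induction on $k$, and may assume $k\ge1$ and $w\ne0$.

We first show that $H_1(M^+)_w$ maps to zero in $\Hbar(M)$. Let $\xi=\sum_{h\ge1}f_hT^h$ be a cycle of weight $w$, with $f_h\in M^+$. Choose $U^{(h)}\in K(M)$ with constant term $f_h$, and put $V^{(h)}=U^{(h)}-f_h$. Then $\delta V^{(h)}=-(w-h)f_h$. Using $\sum_hL_hf_h=0$, we get
$$\sum_h\big(L_h\cdot V^{(h)}-T^h\,\delta V^{(h)}\big)=w\,\xi+\sum_hL_h\cdot U^{(h)}.$$
The left side is a boundary. The last sum lies in $K(M)$ and has constant term zero, so it lies in $TK(M)$. Thus $\xi$ vanishes in $\Hbar(M)$.

Put $M^i=M(k,\omega+i)$ and $N_i=M(k-1,\omega(i))$. By what we have just shown, the images of the $H_1(M^i)$ filter $\Hbar(M)_w$ with $k$ layers. Since $K(M^i)\subseteq K(M)$, layer $i$ is a quotient of $H_1(M^i)$ modulo the images of $H_1(M^{i+1})$ and $TK(M^i)$. By (\ref{ses}), the latter space embeds in $H_1(N_i)$ modulo the image of $TK(M^i)$.

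Let $s=s_{j(i)}$ and $r=s_{j(i)+1}$. The coefficient of $x^s$ in $u_r$ is a nonzero multiple of $T$ or of $T^2$. So the image of $TK(M^i)$ contains $T^3K(N_i)$. By (\ref{boundary}) and Proposition~\ref{prop_K}(a), the classes of $T^jK(N_i)$ modulo those of $T^{j+1}K(N_i)$ form a quotient of $C(N_i^+)$, for $j\ge1$. Layer $i$ therefore has dimension at most
\begin{equation}\label{layer}
\dim\Hbar(N_i)_{w-s}+\dim C(N_i^+)_{w-s-1}+\dim C(N_i^+)_{w-s-2}.
\end{equation}

Either $w-s\ge3$, or all exponents of $N_i$ are positive. So the induction hypothesis and Proposition~\ref{prop_paths}(a) apply. Put $D=w-\omega-2k-1$. Since $s_j\le j+1$, we have $w-s-\omega(i)\ge w-\omega-i-1$. For the same reason, a path $\bi$ for $N_i^+$ has $W\le\omega(i)+2(k-1)+|\bi|$. Hence each of the last two terms of (\ref{layer}) is at most $P_{k-1}(D-i)$, and the first is at most $2(k-1)P_{k-1}(D-i)$. Finally, $\sum_{i=0}^{k-1}P_{k-1}(D-i)=P_k(D)$.
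\end{proof}

\begin{prop}\label{prop_zero}
There are numbers $\epsilon_k\ge0$ with $\sum_k\epsilon_k<\infty$ such that, on scale III and for $k\ge2$,
$$\frac{c_0(k,\omega)}{k!}\le\begin{cases}1/k&\text{if }\ \omega/k\le-k/2-2,\\ 1/k+\epsilon_k&\text{if }\ \omega/k\le-k/3-1.\end{cases}$$
Moreover, $c_0(1,\omega)=0$ for $\omega\le-1$.
\end{prop}

\begin{proof}[\bf Proof.]
The last claim holds because $L_1x^{-1}=-1$. Let $k\ge2$. The union of the $M(k,\omega')$ is $\mathcal{O}$. So Proposition~\ref{prop_laurent} gives
\begin{equation}\label{kernels}
c_0(k,\omega)\le(k-1)!+\sum_{\omega'<\omega}\dim\ker\big(C(M(k,\omega'+1))_0\to C(M(k,\omega'))_0\big).
\end{equation}
Fix $\omega'<\omega$, and put $w=-\lfloor\omega'/k\rfloor$. Then $w>-\omega/k$, and in particular $w\ge2$. We have $M(k,\omega')=A_{-w}\otimes N$, where all exponents of $N$ are at most $1-w$.

The kernel in (\ref{kernels}) is the image of $H_1(N)_w$ under the connecting map. Up to sign, this map sends a cycle $\xi$ to $w\,x_1^{-w}\,\xi|_{T=x_1}$. If $\xi=TU$ with $U\in K(N)$, then
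$$\delta(x_1^{1-w}U)=(1-w)\,x_1^{-w}\,\xi|_{T=x_1}.$$
The left side is hit in $A_{1-w}\otimes N$, since $L_0$ vanishes in weight $0$. So the kernel is a quotient of $\Hbar(N)_w$.

Let $s$ be a negative integer, and let $N'$ be a product with nonzero exponents. Then $K(A_s\otimes N')$ contains $1\otimes K(N')$, and maps onto $K(F_s\otimes N')$. It follows that
$$\Hbar(N')\to\Hbar(A_s\otimes N')\to\Hbar(F_s\otimes N')$$
is exact. We apply this to each factor of $N$, and then use Proposition~\ref{prop_H}. In the notation of (\ref{AF}), we obtain
\begin{equation}\label{Hbound}
\dim\Hbar(N)_w\le\sum_S\dim\Hbar(F_S)_w\le\sum_{l=1}^{k-1}\binom{k-1}{l}\,2l\,P_l\big(l(w-3)+1\big).
\end{equation}
A path of length $l$ has $|\bi|\le\binom l2$. So (\ref{Hbound}) vanishes for $w\ge k/2+2$, which proves the first case.

For the second case, recall Hoeffding's inequality \cite{Hoe}. A sum of $l$ independent variables with values in $[0,l]$ exceeds its mean by $y\ge0$ or more with probability at most $\exp(-2y^2/l^3)$. The mean of $|\bi|$ is at most $lk/4$. For $w>k/3+1$ and $k>24$, we may take $y=l(k/12-2)$. This gives
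$$P_l\big(l(w-3)+1\big)\le l!\,\exp\big(-2(k/12-2)^2/k\big).$$
Thus (\ref{Hbound}) is $O(k!\,e^{-k/72})$. Only $O(k^2)$ values of $\omega'$ have $2\le w<k/2+2$, so we may take $\epsilon_k=O(k^2e^{-k/72})$.
\end{proof}

\section{The universal dimension bound}

Outside the range of Proposition~\ref{prop_zero}, the whole space $C(M(k,\omega))$ is small.

\begin{prop}\label{prop_shallow}
There is a constant $\gamma$ such that, on scale III, $c(k,\omega)\le\gamma\,k!$ whenever $\omega/k>-k/3-2$.
\end{prop}

\begin{proof}[\bf Proof.]
We use the first inequality of (\ref{AF}). The sets $S$ with $|S|<9k/10$ contribute at most $k!\,\eta_k\sum_{z>k/10}1/z!$, which is $O(k!)$. It remains to show that $\dim C(F_S)=O(l!)$ when $l=|S|\ge9k/10$.

On scale II we have $F_S=M(l,\omega')$, with $\omega'/l>-k/3-3$. If $\omega_m\ge0$, then $M(m,\omega_m+m)$ has only positive weights. So (\ref{unfold}) and Proposition~\ref{prop_paths}(b), for paths starting at $\omega_l=\omega'$, give
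$$\frac{\dim C(F_S)}{l!}\le1+\sum_{m=2}^l\frac{\mathbb{P}(\omega_m<0)}{m}.$$
The terms with $m>k/10$ add up to $O(1)$. For $m\le k/10$, (\ref{walk}) gives
$$\frac{\omega_m}{m}\ge-\frac k3-3+\sum_{k/10<p\le9k/10}\frac{i_p}{p}.$$
The last sum has mean $2k/5+O(1)$ and variance at most $k$. By Chebyshev's inequality, $\mathbb{P}(\omega_m<0)=O(1/k)$. These terms therefore add up to $O(1)$ as well.
\end{proof}

We now reach the main result.

\begin{theo}\label{thm_main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For every complex $q$ other than $-1,-\frac12,\dots,-\frac1{n+1}$, we have
$$\dim\Hq\le n!\,\eta_n.$$
\item[(b)] Fix $a\ge1$. If $q=-a/b$ in lowest terms and $b$ is large enough, then
$$\Hilb\Hq=[n]!_t+\sum_{\substack{2\le m\le n\\ a\mid m}}\binom nm(m-1)!\;t^{mb/a}\,[n-m]!_t.$$
In particular, the bound in {\rm(a)} is attained at $q=-1/b$ for all large $b$.
\item[(c)] As $n\to\infty$, we have $\displaystyle\max_{q\in\C}\dim\Hq=n!\,(\eta_n+o(1))$.
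\end{enumerate}
\end{theo}

\begin{proof}[\bf Proof.]
By Corollary~\ref{cor_upper}, upper bounds are needed only for $q=-1/b$, with $b$ a positive integer. In that case $\dim\Hq=c(n,-nb)$ on scale III. We consider paths starting at $\omega_n=-nb$.

Suppose that $b\ge n+2$. By (\ref{walk}), every path satisfies
$$\omega_k/k\le-b+n-k\le-k-2\qquad(1\le k\le n).$$
No exponent $0$ is met, so (\ref{unfold}) is valid. By Proposition~\ref{prop_zero}, the term $c_0(k,\omega_k+k)/k!$ is zero for $k=1$, and at most $1/k$ for $k\ge2$. This proves (a).

At $t=1$, the left side of (\ref{hilb_deep}) equals $n!\,(1+\sum_{m\in R_a}1/m)$. This is the upper bound given by (a) for $a=1$, and by (\ref{bound_a}) for $a\ge2$. Part (b) follows, and with it the lower bound in (c).

Now let $b$ be arbitrary. Along a path, let $\tau$ be the largest $k\ge1$ with $\omega_k/k>-k/3-2$, and let $\tau=0$ if there is none. For $k>\tau$, all exponents of $M(k,\omega_k)$ are negative. So we may iterate (\ref{rec}) down to stage $\tau$:
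$$\frac{\dim\Hq}{n!}\le\mathbb{E}\Big[\frac{c(\tau,\omega_\tau)}{\tau!}+\sum_{\tau<k\le n}\frac{c_0(k,\omega_k+k)}{k!}\Big].$$
Let $\Omega_k$ be the event $-k/2-3<\omega_k/k\le0$. By Proposition~\ref{prop_zero}, the $k$-th summand is at most $1/k+\epsilon_k\chi(\Omega_k)$, and it is zero for $k=1$. The first term is $1$ if $\tau=0$. Otherwise it is at most $\gamma$, by Proposition~\ref{prop_shallow}. Apart from the terms in $\epsilon_k$, the bracket is thus at most $\eta_n$ if $\tau=0$, and at most $\eta_n+\gamma-\eta_\tau$ if $\tau\ge1$.

Choose $k_0$ with $\eta_{k_0}\ge\gamma$, and let $n>k_0$. If $\tau>k_0$, then $\gamma-\eta_\tau\le0$. If $1\le\tau\le k_0$, then $\Omega_\tau$ occurs, because $\omega_\tau/\tau\le\omega_{\tau+1}/(\tau+1)+1<0$. Therefore
\begin{equation}\label{final}
\frac{\dim\Hq}{n!}\le\eta_n+\sum_{k=1}^n\big(\epsilon_k+\gamma\,\chi(k\le k_0)\big)\,\mathbb{P}(\Omega_k).
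\end{equation}

Fix $k$, and put $X=\sum_{k<l\le n}i_l/l$. By (\ref{walk}), we have $0\le\omega_k/k+b-X\le\eta_n$. So $\Omega_k$ confines $X$ to an interval of length $O(\log n)$. Now $X$ is a sum of independent variables with values in $[0,1]$, and its variance is asymptotic to $n/12$. By the central limit theorem, $\mathbb{P}(\Omega_k)\to0$ as $n\to\infty$, uniformly in $b$. The coefficients in (\ref{final}) are summable, so the sum there tends to $0$ uniformly in $b$. This proves (c).
\end{proof}

\section{Final considerations}

At the values $q=-1/b$ with $b\le n+1$, we have the asymptotic bound of Theorem~\ref{thm_main}(c) and the explicit bound $e\,n!\,\eta_n$ of Corollary~\ref{cor_upper}. These values carry harmonics that the constructions of Section~\ref{sec_explicit} do not provide.

For instance, take $n=3$ and $q=-1$. The alternating part of $A_{-1}^{\otimes3}$ in degree $5$ is spanned by $x^{-1}\wedge1\wedge x^3$ and $x^{-1}\wedge x\wedge x^2$. Its hit elements are spanned by $L_1(x^{-1}\wedge1\wedge x^2)$ and $L_2(x^{-1}\wedge1\wedge x)$, and both are multiples of the first vector. So there is a harmonic of degree $5$, although the left side of (\ref{hilb_deep}) has degree $3$ in this case.

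We expect that such harmonics never outnumber the residue functionals that become dependent when $b$ is small. This would remove the error term in (\ref{main}).

\begin{conj}
The inequality $\dim\Hq\le n!\,\eta_n$ also holds for $q=-1/b$ with $1\le b\le n+1$.
\end{conj}

\end{document}
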